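\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bh}{\mathbf h}
\newcommand{\bg}{\mathbf g}
\newcommand{\bff}{\mathbf f}
\newcommand{\bd}{\mathbf d}
\newcommand{\bq}{\mathbf q}
\newcommand{\bA}{\mathbf A}
\newcommand{\bR}{\mathbf R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\Sone}{\mathbb S^1}
\DeclareMathOperator{\sgn}{sgn}
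\DeclareMathOperator{\tr}{tr}

\title[Anisotropic and parabolic singular cooperative systems]
{Optimal regularity for anisotropic and parabolic singular cooperative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Du, Tang, and Wang recently proved an interior Hessian bound for the singular
cooperative system
\[
\Delta\bu=\frac{\bu}{|\bu|}\chi_{\{|\bu|>0\}},
\qquad \bu:\Omega\subset\R^n\longrightarrow\R^m.
\]
We extend their estimate to parabolic systems with Dini coefficients whose
right-hand sides may be nonvariational and may be discontinuous along finitely
many subspaces of the target. We also determine, in several classes, exactly
which systems have this regularity. If $z/|z|$ is replaced by a
zero-homogeneous map $\cN$, Dini continuous on the sphere and with
$z\cdot\cN(z)>0$, then all solutions belong to $W^{2,\infty}_{\mathrm{loc}}$
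if and only if $\cN(z)+\cN(-z)$ is constant. If the Euclidean norm in the
energy is replaced by the support function of a convex body, then the body and
all its exposed faces must be centrally symmetric. This condition is also
sufficient for planar bodies, for polytopes, and for support functions with
Dini continuous gradient on the sphere. In particular, a polytope gives optimal
regularity precisely when it is a zonotope. An explicit $C^1$ norm on $\R^3$
shows that Dini continuity cannot be weakened to continuity.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

As a vectorial counterpart of the obstacle problem, Andersson, Shahgholian,
Uraltseva, and Weiss \cite{ASUW15} studied the system
\begin{equation}\label{eq:model}
\Delta\bu=\frac{\bu}{|\bu|}\chi_{\{|\bu|>0\}}
\quad\text{in }\Omega\subset\R^n,
\qquad \bu:\Omega\longrightarrow\R^m.
\end{equation}
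Its solutions are the local minimizers of
\begin{equation}\label{eq:energy}
\int_\Omega\bigl(|D\bu|^2+2F(\bu)\bigr)\,dx
\end{equation}
with $F(z)=|z|$. They asked whether these solutions have locally bounded second
derivatives. Du, Tang, and Wang \cite[Theorem~1.1]{DTW26} settled the question
by proving that
\begin{equation}\label{eq:DTW}
\|D^2\bu\|_{L^\infty(B_R(x_0))}
\le C_n\bigl(1+R^{-2}\|\bu\|_{L^\infty(B_{2R}(x_0))}\bigr).
\end{equation}
To our knowledge this is the strongest result on the question. Its proof is
written for the Laplacian, and it uses the homogeneity, oddness, and positivity
of $z/|z|$, as well as the smoothness of this map outside a single point. Our
purpose is to prove \eqref{eq:DTW} for a much larger class of systems and to
find out which structural assumptions are really needed.

Let us recall the situation for $m=1$. Using the monotonicity formula of
\cite{ACF84}, Uraltseva \cite{Ura01} bounded the Hessian in the two-phase
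membrane problem, and Shahgholian \cite{Sha03} did so for $\Delta u=f(x,u)$
with $f$ bounded, Lipschitz in $x$, and $\partial_uf\ge-C$. Two-phase problems
with less regular right-hand sides were treated in \cite{LSE09,IMN17}, and the
parabolic problem with Lipschitz coefficients in \cite{SUW09}. A jump of the
wrong sign can produce an unbounded Hessian \cite{AW06}. Thus, for the scalar
energy \eqref{eq:energy}, convexity of $F$ is enough and no symmetry is needed.

Less is known for systems. For the parabolic version of \eqref{eq:model},
Aleksanyan, Fotouhi, Shahgholian, and Weiss \cite{AFSW22} proved quadratic
growth at the free boundary points where the gradient vanishes, which does not
by itself bound the Hessian. Optimal regularity for other vectorial free
boundary problems can be found in \cite{SY19} for ordered membranes, in
\cite{Liu26} for constraint maps, and in \cite{DHN26} for Bernoulli problems.
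We shall see that the scalar picture is misleading. When $m\ge2$, convexity of
$F$ is not enough, and an arbitrarily small smooth perturbation of the
Euclidean norm can destroy \eqref{eq:DTW}.

\subsection{The main results}

For $X=(x,t)\in\R^{n+1}$, put $|X|=\max\{|x|,|t|^{1/2}\}$ and
$P_r(X)=B_r(x)\times(t-r^2,t)$, and write $P_r=P_r(0)$. The symbol $D$ refers
to spatial derivatives, and matrices carry the Frobenius norm. We fix the
exponent $p=n+3$. A \emph{Dini modulus} is a nondecreasing function
$\omega:[0,\infty)\to[0,\infty)$ with $\int_0^1\omega(r)\,dr/r<\infty$.

Fix $\Lambda\ge1$ and Dini moduli $\sigma$ and $\omega$. A map $\cN$ of a
Euclidean space $E$ into itself is \emph{admissible} if
\begin{equation}\label{eq:admissible}
\begin{gathered}
\cN(\rho z)=\cN(z)\quad(\rho>0),\qquad \cN(-z)=-\cN(z),\\
|\cN(z)|\le\Lambda,\qquad z\cdot\cN(z)\ge\Lambda^{-1}|z|,\\
|\cN(z)-\cN(z')|\le\sigma(|z-z'|)\quad\text{for }|z|=|z'|=1.
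\end{gathered}
\end{equation}
Let $E_1,\ldots,E_N$ be arbitrary subspaces of $\R^m$, with orthogonal
projections $\pi_1,\ldots,\pi_N$. For $J\subset\{1,\ldots,N\}$, let $\pi_J$ be
the orthogonal projection onto $E_J=\sum_{k\in J}E_k$. Choose $\theta>0$ with
\begin{equation}\label{eq:theta}
\sum_{k\in J}|\pi_kz|\ge\theta|\pi_Jz|
\qquad\text{for all }z\in\R^m\text{ and all }J.
\end{equation}
This is always possible, because the two sides are seminorms with the same
kernel. If $N=1$, we take $\theta=1$.

In a cylinder $P_{2R}(X_0)$ we consider the system
\begin{equation}\label{eq:system}
\cL\bu:=\sum_{i,j=1}^na_{ij}(X)\partial_{ij}\bu-\partial_t\bu=\bh+\bg.
\end{equation}
The matrix $a=(a_{ij})$ is symmetric, $\bh$ is Borel, and
\begin{equation}\label{eq:coefficients}
\begin{gathered}
\Lambda^{-1}I_n\le a\le\Lambda I_n,\qquad
|a(X)-a(X')|\le\omega(|X-X'|/R),\\
|\bh|\le\Lambda,\qquad |\bh(x,t)-\bh(x',t)|\le\omega(|x-x'|/R).
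\end{gathered}
\end{equation}
The singular term $\bg$ has one of the following two forms.
\begin{itemize}
\item[(S1)] We have $\bg=\bg_1+\cdots+\bg_N$, where $\bg_k$ is measurable and
$E_k$-valued, $|\bg_k|\le\Lambda$, and
\[
\bg_k=\cN_k(X,\pi_k\bu)\quad\text{a.e. on }\{\pi_k\bu\ne0\}.
\]
Here $\cN_k$ is Borel, each $\cN_k(X,\cdot)$ is admissible on $E_k$, and
\[
|\cN_k(x,t,z)-\cN_k(x',t,z)|\le\omega(|x-x'|/R).
\]
\item[(S2)] We have $m=2$ and $\bg\in\partial F(\bu)$ a.e., where $\partial F$
is the subdifferential of an arbitrary norm $F$ with
$\Lambda^{-1}|z|\le F(z)\le\Lambda|z|$. In this case we put $N=\theta=1$ and
$\sigma(r)=r$.
\end{itemize}

\begin{theorem}[Optimal regularity estimate]\label{thm:main}
Let $n,m\ge1$, and let $\bu\in W^{2,1}_{p,\mathrm{loc}}(P_{2R}(X_0);\R^m)$ be
bounded and solve \eqref{eq:system} almost everywhere. Assume
\eqref{eq:coefficients} and either {\rm(S1)} or {\rm(S2)}. Then
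\begin{equation}\label{eq:main}
\|D^2\bu\|_{L^\infty(P_R(X_0))}+\|\partial_t\bu\|_{L^\infty(P_R(X_0))}
\le C\bigl(1+R^{-2}\|\bu\|_{L^\infty(P_{2R}(X_0))}\bigr),
\end{equation}
where $C$ depends only on $n,N,\theta,\Lambda,\sigma$, and $\omega$.
\end{theorem}

\begin{remark}
A weak solution with bounded Laplacian lies in $W^{2,p}_{\mathrm{loc}}$, and
may be viewed as a stationary solution of a parabolic system. Hence the choice
$a=I_n$, $\bh=0$, $N=1$, $E_1=\R^m$, and $\cN_1=z/|z|$ gives \eqref{eq:DTW},
again with a constant depending only on $n$. The same choice bounds the Hessian
for the parabolic system
$\Delta\bu-\partial_t\bu=|\bu|^{-1}\bu\chi_{\{|\bu|>0\}}$ of \cite{AFSW22}.
In general the maps $\cN_k$ need not be gradients, and both they and $\bh$ are
only measurable in time.
\end{remark}

The next theorem shows that the oddness in \eqref{eq:admissible}, up to a
constant that can be placed in $\bh$, is the exact condition for regularity.

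\begin{theorem}[Homogeneous nonlinearities]\label{thm:odd}
Let $n,m\ge2$. Let $\cN:\R^m\setminus\{0\}\to\R^m$ be positively homogeneous of
degree zero and Dini continuous on the unit sphere, with $z\cdot\cN(z)>0$. Then
all weak solutions of
\begin{equation}\label{eq:N-system}
\Delta\bu=\cN(\bu)\chi_{\{|\bu|>0\}}\quad\text{in }B_1\subset\R^n
\end{equation}
belong to $W^{2,\infty}_{\mathrm{loc}}$ if and only if $\cN(z)+\cN(-z)$ is
constant.
\end{theorem}

We now return to \eqref{eq:energy}. Let $\cK\subset\R^m$ be a convex body, that
is, a compact convex set with interior points, and let
$F(z)=\max_{\zeta\in\cK}\zeta\cdot z$ be its support function. The
Euler--Lagrange system of \eqref{eq:energy} is
\begin{equation}\label{eq:inclusion}
\Delta\bu\in\partial F(\bu)\quad\text{a.e.},
\end{equation}
where $\bu\in W^{1,2}_{\mathrm{loc}}$ and $\Delta\bu\in L^\infty$. By the
\emph{faces} of $\cK$ we mean the sets
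\[
\cK_c=\partial F(c)=\{\zeta\in\cK:\zeta\cdot c=F(c)\},\qquad c\in\R^m,
\]
so that $\cK=\cK_0$ counts as a face. A set is \emph{centrally symmetric} if it
is invariant under reflection in some point. A \emph{zonotope} is a Minkowski
sum of finitely many segments.

\begin{theorem}[Convex energies]\label{thm:convex}
Let $n,m\ge2$. If all solutions of \eqref{eq:inclusion} in $B_1\subset\R^n$
belong to $W^{2,\infty}_{\mathrm{loc}}$, then every face of $\cK$ is centrally
symmetric. Conversely, this symmetry implies \eqref{eq:DTW}, with a constant
depending on $n$ and $\cK$, in each of the following cases:
\begin{itemize}
\item[(i)] $m=2$;
\item[(ii)] $F\in C^1(\R^m\setminus\{0\})$ and $\nabla F$ is Dini continuous on
the unit sphere;
\item[(iii)] $\cK$ is a polytope.
\end{itemize}
Thus optimal regularity holds in cases {\rm(i)} and {\rm(ii)} exactly when
$\cK$ is centrally symmetric, and in case {\rm(iii)} exactly when $\cK$ is a
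zonotope.
\end{theorem}

\begin{remark}
If $F$ is the $\ell^q$ norm on $\R^m$, optimal regularity holds for every
$1\le q<\infty$. For $q=\infty$ it holds when $m=2$ and fails when $m\ge3$,
since the cross-polytope then has triangular faces. It also fails for the
convex function on $\R^2$ given in polar coordinates by
$F(z)=|z|(1+\varepsilon\cos3\vartheta)$, for every $0<\varepsilon<1/8$.
\end{remark}

\begin{remark}
Proposition~\ref{prop:example} gives a norm on $\R^3$, of class $C^1$ outside
the origin, for which optimal regularity fails. Hence the Dini condition in the
target variable cannot be replaced by continuity in any of the three theorems,
and the converse in Theorem~\ref{thm:convex} is false for general bodies. We do
not characterize all bodies with optimal regularity when $m\ge3$. In
particular, we do not know whether all zonoids, the Hausdorff limits of
zonotopes, are among them.
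\end{remark}

\subsection{Proof strategy and organization}

We follow the quadratic part of the rescaled solution as the scale shrinks.
This idea comes from \cite{ASW10,ALS13a}, and caloric projections were used in
\cite{ALS13b,AFSW22}. For scalar equations, \cite{IMN17} contains a
differential identity for the projection and shows that a large projection
decreases. Our closest model is \cite{DTW26}. From there we take the
decomposition into affine, quadratic, and bounded parts, and the principle that
the projected force is integrable when the affine part dominates and is
restoring when the quadratic part dominates. The three lemmas of
Section~\ref{sec:estimates} adapt those of \cite[Section~3]{DTW26}.

We work in the self-similar variables of \cite{GK85}, with the Gaussian measure
in place of the sphere. The quadratic coefficient $\bq(s)$ at scale $e^{-s}$
then solves a first-order equation. The main new difficulty is that there is no
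single transition between two regimes. The affine part may dominate in some
directions of the target and vanish in others, while the system couples all
directions. We call the $k$th force \emph{active} as long as the component of
the affine part in $E_k$ is no larger than the remainder bound $K$. The active
forces are restoring in the span of their subspaces and have no effect on its
orthogonal complement. If $M\ge K$ bounds $\bq$ on a finite range of scales, an
inactive force has total effect $O(1+\log(M/K))$ there. As the active set
changes at most $N$ times, the least such $M$ satisfies
\[
M\le CK\bigl(1+\log(M/K)\bigr),
\]
and so $M\le CK$. A planar norm is a superposition of possibly infinitely many
forces, but the active ones align exponentially fast, and the same inequality
results. Since the final bound is linear in $K$, the errors caused by variable
coefficients can be absorbed.

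For the necessity statements, we construct solutions with prescribed value and
gradient at a point. A bounded Hessian forces a second Fourier coefficient of
the limiting right-hand side to vanish. As the gradient varies, these
coefficients make up the gradient of a Poisson integral, which must therefore
be constant.

Section~\ref{sec:decomposition} contains the linear theory, and
Section~\ref{sec:estimates} the estimates for one admissible map. The
coefficient $\bq$ is bounded in Section~\ref{sec:bounds}, and
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:necessity} proves Theorems~\ref{thm:odd}
and~\ref{thm:convex} and gives the counterexample.

\section{Gaussian quadratic coefficients and a bounded remainder}
\label{sec:decomposition}

The nonlinearity plays no role in this section. In
Sections~\ref{sec:decomposition}--\ref{sec:proof}, the letter $C$ denotes
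constants with the dependence stated in Theorem~\ref{thm:main}.

\subsection{Notation and the Gaussian projection}

Let $\gamma$ be the standard Gaussian probability measure on $\R^n$. We write
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of
$L^2(\gamma)$, for scalar and vector functions alike. Let $\cX$ be the space of
maps $H:\R^n\to\R^m$ with components
\[
H_\alpha(y)=\tfrac12\bigl(y\cdot S^\alpha y-\tr S^\alpha\bigr),
\qquad S^\alpha\text{ symmetric},
\]
and let $\Pi$ be the orthogonal projection onto $\cX$. It acts componentwise,
so it commutes with linear maps of the target. It annihilates constants and odd
functions. Direct computation gives, for $H\in\cX$,
\begin{equation}\label{eq:hermite}
\Delta H-y\cdot DH=-2H,\qquad |D^2H|^2=2\|H\|^2.
\end{equation}
In particular $|H(y)|\le C_n(1+|y|^2)\|H\|$. Duality and the H\"older
inequality $\|H\|\le\|H\|_{L^1(\gamma)}^{1/3}\|H\|_{L^4(\gamma)}^{2/3}$ then
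yield
\begin{equation}\label{eq:projection-bounds}
\|\Pi G\|\le C_n\int|G|(1+|y|^2)\,d\gamma,
\qquad \int|H|\,d\gamma\ge\kappa_n\|H\|,
\end{equation}
where $C_n$ and $\kappa_n>0$ depend only on $n$.

We also use the interior $W^{2,1}_p$ estimate and the embedding theorem for
$p>n+2$; see \cite[Chapter~VII]{Lie96} and
\cite[Chapter~II, Lemma~3.3]{LSU68}. If $\bw\in W^{2,1}_p(P_2)$, then $\bw$ and
$D\bw$ are continuous on $\overline{P_1}$, and
\begin{equation}\label{eq:CZ}
\|D^2\bw\|_{L^p(P_1)}+\|D\bw\|_{L^\infty(P_1)}
\le C\bigl(\|\bw\|_{L^p(P_2)}+\|\cL\bw\|_{L^p(P_2)}\bigr).
\end{equation}
The constant depends only on $n$, the ellipticity of $a$, and its modulus of
continuity. Independence of $m$ follows by applying the scalar estimate to
$\xi\cdot\bw$ for unit vectors $\xi$. For each first derivative, take the
supremum over $\xi$. For each second derivative, average the $p$th power over
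$\xi$, noting that the mean of $|\xi\cdot z|^p$ is a fixed multiple of $|z|^p$.

\subsection{Scale profiles and the remainder}

For a function $\bw$ on $\R^n\times(-\infty,0)$, put
\[
[\bw]_r=\Bigl(r^{-n-2}\int_{P_r}|\bw|^p\,dX\Bigr)^{1/p},
\qquad
\bw^s(y)=\bw\bigl(e^{-s}y,-\tfrac12e^{-2s}\bigr).
\]

\begin{lemma}\label{lem:decomposition}
Let $\bv\in W^{2,1}_p(\R^n\times(-\infty,0);\R^m)$ vanish outside $P_1$, and
let $\bff=\Delta\bv-\partial_t\bv$. For $s\ge0$, define functions of $y$ by
\begin{gather*}
\bA(s)=e^{2s}\bv^s,\qquad L(s)=e^{2s}\bv(0)+e^sD\bv(0)y,\\
\bq(s)=\Pi\bA(s),\qquad \bR(s)=\bA(s)-L(s)-\bq(s).
\end{gather*}
Then $\bq$ is absolutely continuous on bounded intervals, and
\begin{equation}\label{eq:ODE}
\bq'(s)=-\Pi\bff^s\quad\text{for a.e. }s.
\end{equation}
Moreover, with $r=e^{-s}$ and $\Phi=\sup_{\varrho\ge r}[\bff]_\varrho$,
\begin{equation}\label{eq:remainder}
\|\bR(s)\|\le C_n\Phi,
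\qquad [D^2\bv]_r\le C_n\bigl(\|\bq(s)\|+\Phi\bigr).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. The differential equation.}
The chain rule gives
\[
\partial_s\bA=\Delta\bA-y\cdot D\bA+2\bA-\bff^s.
\]
For $s$ in a bounded interval, $\bA$ is of class $W^{2,1}_p$ in $(y,s)$ and has
bounded support. The operator $\Delta-y\cdot D$ is symmetric in $L^2(\gamma)$.
Testing with $H\in\cX$ and using \eqref{eq:hermite}, we obtain
$\frac d{ds}\langle\bA,H\rangle=-\langle\bff^s,H\rangle$, which is
\eqref{eq:ODE}.

\emph{Step 2. A dyadic decomposition of the heat potential.}
Let $\bv_r(x,t)=r^{-2}\bv(rx,r^2t)$ and $\bff_r(x,t)=\bff(rx,r^2t)$, so that
$\|\bff_r\|_{L^p(P_{2^j})}\le2^{j(n+2)/p}\Phi$ for $j\ge0$. Let $\Gamma$ be the
heat kernel. By Duhamel's formula, $\bv_r$ is the finite sum of the functions
\[
\bw_0=-\Gamma*(\bff_r\chi_{P_1}),\qquad
\bw_j=-\Gamma*\bigl(\bff_r\chi_{P_{2^j}\setminus P_{2^{j-1}}}\bigr)
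\quad(j\ge1).
\]
Since $p>n+2$, the norm of $D^i\Gamma$ in
$L^{p'}(\R^n\times(0,\varrho^2))$ is at most $C_n\varrho^{2-i-(n+2)/p}$ for
$i=0,1$. Hence $\bw_j$ and $D\bw_j$ are continuous, and
\begin{equation}\label{eq:wj}
|\bw_j|\le C_n4^j\Phi,\qquad |D\bw_j|\le C_n2^j\Phi
\qquad\text{for }t\le0.
\end{equation}
Put $\ell_j(x)=\bw_j(0)+D\bw_j(0)x$. Then
$|\bw_0-\ell_0|\le C_n\Phi(1+|X|)$.

For $j\ge1$, the function $\bw_j$ is caloric in $P_{2^{j-1}}$. Set
\[
Q_j(x,t)=\tfrac12D^2\bw_j(0)[x,x]+t\Delta\bw_j(0).
\]
Interior derivative estimates and Taylor's formula give
$|Q_j(X)|\le C_n\Phi|X|^2$ and
\[
|\bw_j-\ell_j-Q_j|\le C_n2^{-j}\Phi|X|^3\qquad\text{in }P_{2^{j-2}}.
\]
The last bound also holds when $t\le0$ and $|X|\ge2^{j-2}$, because there each
of the three terms is at most $C_n\Phi|X|^2$ by \eqref{eq:wj}. Note that
$\sum_j\ell_j=L(s)$. With the caloric polynomial $Q=\sum_{j\ge1}Q_j$, summation
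therefore yields
\begin{equation}\label{eq:expansion}
|\bv_r-L(s)-Q|\le C_n\Phi(1+|X|)^3\qquad\text{for }t\le0.
\end{equation}

\emph{Step 3. The remainder and the Hessian.}
We have $\bA(s)=\bv_r(\cdot,-1/2)$, and $H=Q(\cdot,-1/2)$ belongs to $\cX$. By
\eqref{eq:expansion}, the function $W=\bA(s)-L(s)-H$ satisfies
$\|W\|\le C_n\Phi$. Since $\Pi L(s)=0$,
\[
\bq(s)=H+\Pi W,\qquad \bR(s)=W-\Pi W.
\]
This proves the first bound in \eqref{eq:remainder} and, with
\eqref{eq:hermite}, shows that $|D^2Q|\le C_n(\|\bq(s)\|+\Phi)$. Now apply
\eqref{eq:CZ} for the heat operator to $\bv_r-L(s)-Q$. In view of
\eqref{eq:expansion}, we get $\|D^2\bv_r-D^2Q\|_{L^p(P_1)}\le C_n\Phi$. The
second bound follows, since $[D^2\bv]_r=\|D^2\bv_r\|_{L^p(P_1)}$.
\end{proof}

\section{Quadratic projection estimates in Gaussian space}
\label{sec:estimates}

In this section $\cN$ is admissible on a Euclidean space $E$, and all maps take
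values in $E$. We write $G\in\cN[V]$ if $G$ is measurable, $|G|\le\Lambda$, and
$G=\cN(V)$ a.e. on $\{V\ne0\}$. The function
\[
\eta(\varepsilon)=\min\bigl\{1,\ \varepsilon^{1/6}
+\sigma(2\varepsilon^{1/3})\bigr\}
\]
is a Dini modulus, as a change of variables shows. It measures the effect of
perturbing an affine map.

\begin{lemma}\label{lem:perturbation}
Let $L(y)=c+By$ be a nonzero affine map, let $\|W\|\le\varepsilon\|L\|$, and
let $G\in\cN[L+W]$. Then $\|G-\cN(L)\|\le C\eta(\varepsilon)$.
\end{lemma}

\begin{proof}
By homogeneity, assume that $\|L\|^2=|c|^2+|B|^2=1$. We first show that
\begin{equation}\label{eq:small-set}
\gamma(\{|L|\le\tau\})\le C_n\tau\qquad(\tau>0).
\end{equation}
Only $\tau\le1/4$ matters. If $|B|\ge1/2$, some column of $B$ has length at
least $1/(2\sqrt n)$. If $\zeta$ is its direction, then $\zeta\cdot L$ is a
normal variable with standard deviation at least $1/(2\sqrt n)$, so its density
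is at most $C_n$. If $|B|<1/2$, take $\zeta=c/|c|$. Then $\zeta\cdot L$ has
mean at least $1/2$. Either it is constant, or it is normal with density at
most $\sup_{b>0}b^{-1}e^{-1/(32b^2)}$ on $[-1/4,1/4]$. As
$|\zeta\cdot L|\le|L|$, we obtain \eqref{eq:small-set} in both cases.

The lemma is now clear for $\varepsilon=0$, and it is trivial for
$\varepsilon\ge1$. Let $0<\varepsilon<1$. By \eqref{eq:small-set} and
Chebyshev's inequality, we have $|L|>\varepsilon^{1/3}$ and
$|W|\le\varepsilon^{2/3}$ outside a set of measure at most
$C_n\varepsilon^{1/3}$. At such points $L+W\ne0$, and
\[
\Bigl|\frac{L+W}{|L+W|}-\frac L{|L|}\Bigr|
\le\frac{2|W|}{|L|}\le2\varepsilon^{1/3}.
\]
Thus $|G-\cN(L)|\le\sigma(2\varepsilon^{1/3})$ there. Since
$|G-\cN(L)|\le2\Lambda$ everywhere, the estimate follows.
\end{proof}

We next bound the total effect of a force after its affine part has passed a
given threshold. The majorant does not depend on the particular map $\cN$,
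which is why no regularity in time will be needed.

\begin{lemma}\label{lem:inactive}
Let $0<K\le M$, and let $L(s)=e^{2s}c+e^sBy$ with $(c,B)\ne(0,0)$. Put
\[
\lambda(s)=\frac{\min\{e^s|c|,|B|\}}{\max\{e^s|c|,|B|\}},
\qquad
b_L(s)=\eta(\lambda(s))+\eta\Bigl(\frac{2M}{\|L(s)\|}\Bigr).
\]
If $\|W\|\le2M$ and $G\in\cN[L(s)+W]$, then $\|\Pi G\|\le Cb_L(s)$. Moreover,
\begin{equation}\label{eq:inactive}
\int_{\{s:\|L(s)\|>K\}}b_L(s)\,ds\le C\bigl(1+\log(M/K)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $L_1$ be whichever of $e^{2s}c$ and $e^sBy$ has the larger norm. Then
$\|L(s)-L_1\|=\lambda(s)\|L_1\|$. The function $\cN(L_1)$ is constant or odd,
so $\Pi\cN(L_1)=0$. Two applications of Lemma~\ref{lem:perturbation} give
\[
\|\Pi G\|\le\|G-\cN(L(s))\|+\|\cN(L(s))-\cN(L_1)\|\le Cb_L(s).
\]

Either $\lambda\equiv0$, or $\lambda(s)=e^{-|s-s_*|}$ for some $s_*$. Hence the
integral of $\eta(\lambda(s))$ over $\R$ is at most
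$2\int_0^1\eta(\varepsilon)\,d\varepsilon/\varepsilon$. Next,
$\|L(s)\|^2=e^{4s}|c|^2+e^{2s}|B|^2$ implies
\begin{equation}\label{eq:L-growth}
\|L(s+\tau)\|\ge e^\tau\|L(s)\|\qquad(\tau\ge0).
\end{equation}
The domain of integration in \eqref{eq:inactive} is thus a half-line, at whose
endpoint $\|L\|=K$. The second term of $b_L$ contributes at most
\[
\int_0^\infty\eta\Bigl(\frac{2M}Ke^{-\tau}\Bigr)d\tau
\le\log\frac{2M}K+\int_0^1\eta(\varepsilon)\frac{d\varepsilon}\varepsilon.
\qedhere
\]
\end{proof}

The last estimate shows that the force has the right sign when the quadratic
term is large.

\begin{lemma}\label{lem:active}
If $H$ is an $E$-valued element of $\cX$ and $G\in\cN[H+W]$, then
\[
\langle H,G\rangle\ge\kappa_n\Lambda^{-1}\|H\|-2\Lambda\|W\|.
\]
\end{lemma}

\begin{proof}
We have $(H+W)\cdot G\ge\Lambda^{-1}|H+W|$ a.e., including on the set where
$H+W=0$. Therefore $H\cdot G\ge\Lambda^{-1}|H|-2\Lambda|W|$. Integrate and use
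\eqref{eq:projection-bounds}.
\end{proof}

\section{Bounds for the quadratic coefficient}\label{sec:bounds}

We now study a perturbed form of \eqref{eq:ODE} on a finite interval. Let $T>0$
and $1\le K\le M$. Throughout this section,
\[
\bA(s)=L(s)+\bq(s)+\bR(s),\qquad L(s)=e^{2s}c+e^sBy,
\qquad 0\le s\le T,
\]
where $\bq:[0,T]\to\cX$ is absolutely continuous and
\begin{equation}\label{eq:setting}
\begin{gathered}
\|\bq(0)\|\le K,\qquad \|\bR(s)\|\le K,\qquad \|\bq(s)\|\le M,\\
\bq'(s)=-\Pi G(s)+Z(s),\qquad \int_0^T\|Z(s)\|\,ds\le K.
\end{gathered}
\end{equation}
Put $K_*=K(1+\log(M/K))$. Under each of the two structural assumptions on $G$,
we shall prove that
\begin{equation}\label{eq:q-bound}
\max_{[0,T]}\|\bq\|\le CK_*,
\end{equation}
with $C$ independent of $T$, $c$, and $B$.

We repeatedly use the following observation. Let $H:[s_1,s_2]\to\cX$ be
absolutely continuous, let $\beta\ge0$ be integrable, and suppose that
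$\langle H,H'\rangle\le\beta\|H\|$ a.e. on $\{\|H\|>K'\}$, where $K'>0$. Then
$\max\{\|H\|,K'\}$ has derivative at most $\beta$ a.e., so
\begin{equation}\label{eq:barrier}
\max_{[s_1,s_2]}\|H\|\le\|H(s_1)\|+K'+\int_{s_1}^{s_2}\beta\,ds.
\end{equation}

\begin{proposition}[Finitely many forces]\label{prop:finite}
Assume \eqref{eq:setting}. Suppose that, for a.e. $s$, we have
$G(s)=\sum_{k=1}^NG_k(s)$ with $G_k(s)\in\cN_{k,s}[\pi_k\bA(s)]$, where
$\cN_{k,s}$ is admissible on $E_k$. Then \eqref{eq:q-bound} holds.
\end{proposition}

\begin{proof}
Define the active set by
\[
J(s)=\{k:\|\pi_kL(s)\|\le K\}.
\]
By \eqref{eq:L-growth}, applied to $\pi_kL$, this set decreases with $s$. Hence
$[0,T]$ splits into at most $N+1$ intervals on which it is constant.

For $k\notin J(s)$, apply Lemma~\ref{lem:inactive} to $\pi_kL$, with
$W=\pi_k(\bq+\bR)$ and $\|W\|\le2M$. We obtain
\begin{equation}\label{eq:beta}
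\Bigl\|\bq'(s)+\sum_{k\in J(s)}\Pi G_k(s)\Bigr\|
\le\beta(s):=\|Z(s)\|+C\sum_{k\notin J(s)}b_{\pi_kL}(s),
\end{equation}
and $\int_0^T\beta\,ds\le CK_*$ because $K\ge1$.

Consider an interval with endpoints $s_1<s_2$ on which $J(s)=J$, and put
$H=\pi_J\bq$. For $k\in J$, the function $\Pi G_k$ takes values in
$E_k\subset E_J$. Projecting \eqref{eq:beta} onto $E_J^\perp$ therefore gives
\begin{equation}\label{eq:orthogonal}
\|(\bq-H)'\|\le\beta.
\end{equation}
For $k\in J$ we also have $\langle H,\Pi G_k\rangle=\langle\pi_k\bq,G_k\rangle$
and $\|\pi_k(L+\bR)\|\le2K$. By Lemma~\ref{lem:active} and \eqref{eq:theta},
\begin{align*}
\langle H,H'\rangle
&\le\beta\|H\|-\sum_{k\in J}
\bigl(\kappa_n\Lambda^{-1}\|\pi_k\bq\|-4\Lambda K\bigr)\\
&\le\beta\|H\|-\kappa_n\Lambda^{-1}\theta\|H\|+4N\Lambda K.
\end{align*}
Thus \eqref{eq:barrier} applies with $K'=4N\Lambda^2K/(\kappa_n\theta)$.
Together with \eqref{eq:orthogonal}, it yields
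\[
\max_{[s_1,s_2]}\|\bq\|\le2\|\bq(s_1)\|+CK_*.
\]
Starting from $\|\bq(0)\|\le K$ and iterating at most $N+1$ times proves
\eqref{eq:q-bound}.
\end{proof}

For a general planar norm the active set may change continuously, and the
iteration above is unavailable. We use instead that the active directions
cluster around one line.

\begin{proposition}[Planar norms]\label{prop:planar}
Assume \eqref{eq:setting} with $m=2$, and let $F$ be as in {\rm(S2)}. If
$G(s)\in\partial F(\bA(s))$ a.e. in $\R^n$ for a.e. $s$, then
\eqref{eq:q-bound} holds.
\end{proposition}

\begin{proof}
\emph{Step 1. Reduction to scalar forces.}
Every norm on $\R^2$ has a representation
\[
F(z)=\int_{\Sone}|\xi\cdot z|\,d\mu(\xi)
\]
with a finite nonnegative measure $\mu$; see \cite[Section~3.5]{Sch14}.
Integrating over $z\in\Sone$ gives $\mu(\Sone)\le2\Lambda$. If
$\zeta\in\partial F(z)$ and $\tau>0$, then
$\zeta\cdot w\ge(F(z)-F(z-\tau w))/\tau$ for all $w$. Let $\tau\downarrow0$
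under the integral sign. For every $H\in\cX$, we find that
\[
\langle H,G(s)\rangle\ge\int_{\Sone}\langle\xi\cdot H,G_\xi\rangle\,d\mu(\xi),
\]
where $G_\xi=\sgn(\xi\cdot\bA(s))$ on $\{\xi\cdot\bA(s)\ne0\}$ and
$G_\xi=-\sgn(\xi\cdot H)$ elsewhere. The map $\sgn$ is admissible on $\R$, and
$G_\xi\in\sgn[\xi\cdot\bA(s)]$ for every choice of $H$.

The sets $J(s)=\{\xi\in\Sone:\|\xi\cdot L(s)\|\le K\}$ are compact and decrease
with $s$. Put
\[
\beta(s)=\|Z(s)\|+C\int_{\Sone\setminus J(s)}b_{\xi\cdot L}(s)\,d\mu(\xi).
\]
Lemma~\ref{lem:inactive} and Tonelli's theorem give
$\int_0^T\beta\,ds\le CK_*$. The same lemma shows that, for a.e. $s$ and all
$H\in\cX$,
\begin{equation}\label{eq:planar}
\langle H,\bq'(s)\rangle
\le\beta(s)\|H\|-\int_{J(s)}\langle\xi\cdot H,G_\xi\rangle\,d\mu(\xi).
\end{equation}

\emph{Step 2. The scales at which all directions are active.}
Let $s_0$ be the first $s\in[0,T]$ with $\|L(s)\|\ge K$, or $s_0=T$ if there is
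none. For $s<s_0$ we have $J(s)=\Sone$. By Minkowski's inequality,
\[
\int_{\Sone}\|\xi\cdot\bq\|\,d\mu\ge\|F(\bq)\|\ge\Lambda^{-1}\|\bq\|.
\]
Take $H=\bq(s)$ in \eqref{eq:planar}. By Lemma~\ref{lem:active}, the integral
there is at least $\kappa_n\Lambda^{-2}\|\bq\|-8\Lambda^2K$. Thus
\eqref{eq:barrier} gives $\|\bq\|\le CK_*$ on $[0,s_0]$. Since
$\|\bq'\|\le\Lambda+\|Z\|$, a bound of the same form holds up to
\[
s_1=\min\{T,\ s_0+\log(6M/K)\}.
\]
We may therefore assume that $s_1<T$.

\emph{Step 3. Alignment of the active directions.}
The nonempty sets among $J(s)$, $s_1\le s\le T$, are nested and compact, so
they have a common point $\xi_0$. If all are empty, choose any $\xi_0\in\Sone$.
Let $\nu$ be a unit vector orthogonal to $\xi_0$. If $s\ge s_1$ and
$\xi\in J(s)$, then also $\xi_0\in J(s)$, and hence
\[
|\xi\cdot\nu|\,\|\nu\cdot L(s)\|\le2K,
\qquad \|L(s)\|\le K+\|\nu\cdot L(s)\|.
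\]
It follows that $|\xi\cdot\nu|\,\|L(s)\|\le3K$. By \eqref{eq:L-growth},
\begin{equation}\label{eq:alignment}
|\xi\cdot\nu|\le3e^{-(s-s_0)}\le\frac K{2M},
\qquad |\xi\cdot\xi_0|\ge\frac12.
\end{equation}

We estimate the two components of $\bq$ on $[s_1,T]$. For
$H=(\nu\cdot\bq)\nu$, inequalities \eqref{eq:planar} and \eqref{eq:alignment}
give
\[
\langle H,H'\rangle\le\bigl(\beta+6\Lambda e^{-(s-s_0)}\bigr)\|H\|.
\]
For $H=(\xi_0\cdot\bq)\xi_0$ and $\xi\in J(s)$, we have
$\|\xi\cdot H\|\ge\|H\|/2$ and
\[
\|\xi\cdot\bA-\xi\cdot H\|
=\|\xi\cdot L+\xi\cdot\bR+(\xi\cdot\nu)(\nu\cdot\bq)\|\le3K.
\]
By Lemma~\ref{lem:active}, the integrand in \eqref{eq:planar} is then
nonnegative whenever $\|H\|\ge12\Lambda^2K/\kappa_n$. So \eqref{eq:barrier}
applies to both components, and \eqref{eq:q-bound} follows.
\end{proof}

\section{Proof of the Hessian estimate}\label{sec:proof}

It remains to freeze the coefficients. The resulting error involves $D^2\bu$
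itself. We control it on a finite range of scales, where every quantity is
known to be finite, and then absorb it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1. Normalization.}
The maps $\cN_k(X,\cdot)$ and $\partial F$ are homogeneous of degree zero, so
quadratic rescaling reduces the proof to $R=1$. Fix
$X_1=(x_1,t_1)\in P_1(X_0)$. For $0<\rho\le1/(4\sqrt\Lambda)$, to be chosen
later, set
\[
\widetilde\bu(x,t)=\rho^{-2}\bu\bigl(x_1+\rho\,a(X_1)^{1/2}x,\
t_1+\rho^2t\bigr).
\]
This function lies in $W^{2,1}_p(P_2)$ and solves a system of the same form,
for whose data we keep the same symbols. Now $a(0)=I_n$ and
$\Lambda^{-2}I_n\le a\le\Lambda^2I_n$. The modulus of continuity of $a$, and
the spatial moduli of $\bh$ and $\cN_k$, are bounded by
\[
\omega_\rho(r)=\Lambda\omega(\sqrt\Lambda\rho r)\le\Lambda\omega(r).
\]
The Dini condition implies that
\[
\delta:=\sum_{j\ge0}\omega_\rho(2^{-j})\longrightarrow0
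\qquad\text{as }\rho\to0.
\]
We assume $\delta\le1$. Until $\rho$ is fixed, no constant depends on it.

Let $0\le\psi\le1$ be a fixed smooth function which equals $1$ on $P_{1/2}$ and
vanishes for $|X|\ge3/4$. Put
\[
\bv=\psi\widetilde\bu,\qquad \bff=\Delta\bv-\partial_t\bv,
\qquad K_0=1+\|\widetilde\bu\|_{L^\infty(P_2)}.
\]
By \eqref{eq:CZ} and $a(0)=I_n$, we have in $P_1$
\begin{equation}\label{eq:f-bound}
|\cL\bv|\le CK_0,\qquad |\bff-\cL\bv|\le\omega_\rho(|X|)|D^2\bv|.
\end{equation}
Fix $T>0$, and put $r_0=e^{-T}$ and
\[
M_0=\sup_{r\ge r_0}[D^2\bv]_r<\infty.
\]
We use the notation of Lemma~\ref{lem:decomposition}. That lemma and
\eqref{eq:f-bound} give $\|\bq(0)\|\le K_0$ and
\begin{equation}\label{eq:Phi-bound}
\sup_{r\ge r_0}[\bff]_r+\sup_{0\le s\le T}\|\bR(s)\|\le C(K_0+\delta M_0).
\end{equation}

\emph{Step 2. The frozen force.}
We define $\bar\bg$ on the strip $\R^n\times(-1,0)$. In case (S1), let
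$\bar\bg=\sum_k\bar\bg_k$, where
\[
\bar\bg_k(x,t)=
\begin{cases}
\cN_k(0,t,\pi_k\bv(x,t)),&\pi_k\bv(x,t)\ne0,\\
(\bg_k\chi_{P_{1/2}})(x,t),&\pi_k\bv(x,t)=0.
\end{cases}
\]
In case (S2), let $\bar\bg=\bg$ in $P_{1/2}$, and elsewhere let $\bar\bg$ be
the element of least norm in $\partial F(\bv)$. By homogeneity and Fubini's
theorem, $G(s)=\bar\bg^s$ has the structure required in
Proposition~\ref{prop:finite} or Proposition~\ref{prop:planar}, respectively.

Let $\bd=\bff-\bar\bg-\bh(0,t)$. The equation in $P_{1/2}$ and
\eqref{eq:f-bound} show that, on the strip,
\begin{equation}\label{eq:d-bound}
|\bd|\le CK_0\chi_{\{|X|\ge1/2\}}
+C\omega_\rho(|X|)\bigl(1+|D^2\bv|\bigr)\chi_{P_1}.
\end{equation}
Since $\Pi$ annihilates constants, \eqref{eq:ODE} becomes
$\bq'=-\Pi G+Z$ with $Z(s)=-\Pi\bd^s$.

To estimate $Z$, substitute $X=(ry,-r^2/2)$ with $r=e^{-s}$. Then
$dX=r^{n+2}\,dy\,ds$ and $|X|=r\max\{|y|,2^{-1/2}\}$, so that
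\[
(1+|y|^2)e^{-|y|^2/2}\le C_n(r/|X|)^{n+2}.
\]
We use \eqref{eq:projection-bounds}, then \eqref{eq:d-bound}, and H\"older's
inequality on the shells $P_{2^{-j}}\setminus P_{2^{-j-1}}$. This gives
\begin{align*}
\int_0^T\|Z(s)\|\,ds
&\le C\int_{\{|X|\ge r_0/2,\ -1<t<0\}}\frac{|\bd(X)|}{|X|^{n+2}}\,dX\\
&\le CK_0+C\sum_{j\ge0,\ 2^{1-j}\ge r_0}
\omega_\rho(2^{-j})\bigl(1+[D^2\bv]_{2^{1-j}}\bigr)\\
&\le C(K_0+\delta M_0).
\end{align*}

\emph{Step 3. Absorption.}
We have verified \eqref{eq:setting} with
\[
K=C_1(K_0+\delta M_0),\qquad
M=\max\Bigl\{K,\ \max_{[0,T]}\|\bq\|\Bigr\},
\]
for a suitable $C_1\ge1$. Hence \eqref{eq:q-bound} gives
$M/K\le C(1+\log(M/K))$, and so $M\le CK$. By \eqref{eq:remainder} and
\eqref{eq:Phi-bound}, we obtain $[D^2\bv]_r\le CK$ for $r_0\le r\le1$. For
$r\ge1$ we have $[D^2\bv]_r\le[D^2\bv]_1$, since $\bv$ vanishes outside $P_1$.
Therefore
\[
M_0\le C_2(K_0+\delta M_0),
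\]
with $C_2$ independent of $\rho$, $T$, and $X_1$. Fix $\rho$ so that
$C_2\delta\le1/2$. Then $M_0\le2C_2K_0$, and letting $T\to\infty$ yields
\[
[D^2\widetilde\bu]_r\le2C_2K_0\qquad\text{for }0<r\le1/2.
\]

In the original variables, the image of $P_r$ contains the cylinder
$P_{\rho r/\sqrt\Lambda}(X_1)$ and has comparable volume. Consequently,
\[
\frac1{|P_r|}\int_{P_r(X_1)}|D^2\bu|^p\,dX
\le C\bigl(1+\|\bu\|_{L^\infty(P_2(X_0))}\bigr)^p
\]
for all $X_1\in P_1(X_0)$ and $r\le\rho/(2\sqrt\Lambda)$. As $r\to0$, the
left-hand side converges to $|D^2\bu|^p$ in $L^1_{\mathrm{loc}}$ as a function
of $X_1$. This proves the bound for $D^2\bu$ in \eqref{eq:main}. The bound for
$\partial_t\bu$ then follows from \eqref{eq:system}.
\end{proof}

\section{Proof of the characterization theorems}\label{sec:necessity}

A solution in two variables is also a solution in $n\ge2$ variables, so all
counterexamples may be constructed in the unit disk $B_1\subset\R^2$. We begin
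by showing that the value and gradient at the origin can be prescribed freely.

\begin{lemma}\label{lem:jet}
Let $c\in\R^m$ and $B\in\R^{m\times2}$. Each of \eqref{eq:N-system} and
\eqref{eq:inclusion} has a solution $\bu\in W^{2,p}(B_1;\R^m)$ with $\bu(0)=c$
and $D\bu(0)=B$.
\end{lemma}

\begin{proof}
For $\bg\in L^\infty(B_1;\R^m)$, let $\mathcal T\bg$ be its Newtonian potential
minus the first-order Taylor polynomial of that potential at $0$. The operator
$\mathcal T$ is bounded into $W^{2,p}(B_1)$, which embeds compactly in
$C^1(\overline{B_1})$. Let $\cN_\varepsilon$ be a standard mollification of the
bounded map $\cN$, or of $\nabla F$ in the second case. The map
\[
\bw\longmapsto c+Bx+\mathcal T(\cN_\varepsilon(\bw))
\]
is continuous on $C(\overline{B_1};\R^m)$ and has precompact range. Schauder's
theorem provides a fixed point $\bu_\varepsilon$. Along a sequence
$\varepsilon\to0$, these converge to some $\bu$ weakly in $W^{2,p}$ and
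strongly in $C^1$. In particular, $\bu(0)=c$ and $D\bu(0)=B$.

In the first case, $\cN_\varepsilon(\bu_\varepsilon)\to\cN(\bu)$ boundedly on
$\{\bu\ne0\}$. Also $\Delta\bu=0$ a.e. on $\{\bu=0\}$, because the gradient of
a Sobolev function vanishes a.e. on each level set
\cite[Section~4.2.2]{EG15}. In the second case,
$\cN_\varepsilon=\nabla F_\varepsilon$ with $F_\varepsilon$ convex and
$F_\varepsilon\to F$ uniformly. The inequalities
\[
F_\varepsilon(z)\ge F_\varepsilon(\bu_\varepsilon)
+\Delta\bu_\varepsilon\cdot(z-\bu_\varepsilon),\qquad z\in\mathbb Q^m,
\]
pass to the weak limit and give $\Delta\bu\in\partial F(\bu)$ a.e.
\end{proof}

Unbounded Hessians will be detected by the quantities
\[
\cM(G)=\int_{B_1}G(y)(y_1+iy_2)^2\,dy,
\qquad
\cI(r)=\frac1{r^2}\int_0^{2\pi}\bu(r\cos\vartheta,r\sin\vartheta)
e^{2i\vartheta}\,d\vartheta.
\]
As in \cite[Section~2]{IMN17}, Green's formula for $r^{-2}\bu(r\,\cdot)$ and
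the harmonic polynomial $(y_1+iy_2)^2$ gives
\begin{equation}\label{eq:Green}
r\cI'(r)=\cM\bigl((\Delta\bu)(r\,\cdot)\bigr).
\end{equation}
Affine maps do not contribute to $\cI$. So if $\bu\in W^{2,\infty}$ near $0$,
then $\cI(r)$ stays bounded as $r\to0$. In that case, whenever a fixed linear
function of the right-hand side of \eqref{eq:Green} has a limit as $r\to0$,
this limit must be zero. The next lemma converts this information into
symmetry.

\begin{lemma}\label{lem:rigidity}
Let $\phi$ be a bounded measurable real function on $\R^2$, positively
homogeneous of degree zero. If $\cM(\phi\circ S)=0$ for every invertible
$2\times2$ matrix $S$, then $\phi(y)+\phi(-y)$ is constant a.e.
\end{lemma}

\begin{proof}
Put $\varphi(\tau)=\phi(\tau,1)+\phi(-\tau,-1)$, and let
\[
U(\alpha,\beta)=\frac1\pi\int_\R\varphi(\tau)
\operatorname{Im}\frac1{\tau-\alpha-i\beta}\,d\tau,\qquad\beta>0,
\]
be its Poisson integral. Take $Sy=(\beta y_1+\alpha y_2,y_2)$. We substitute
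$\tau=\alpha+\beta\cot\vartheta$ and use
$e^{2i\vartheta}\sin^2\vartheta=(\cot\vartheta-i)^{-2}$ to obtain
\begin{align*}
4\cM(\phi\circ S)
&=\int_0^\pi\varphi(\alpha+\beta\cot\vartheta)e^{2i\vartheta}\,d\vartheta\\
&=\beta\int_\R\frac{\varphi(\tau)\,d\tau}{(\tau-\alpha-i\beta)^2}
=\pi\beta\bigl(\partial_\beta U+i\partial_\alpha U\bigr).
\end{align*}
Thus $U$ is constant, and its boundary value $\varphi$ is constant a.e. The
conclusion follows by homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Suppose that $\cN(z)+\cN(-z)=2\bh$ is constant. Then $\cN_1=\cN-\bh$, extended
by $\cN_1(0)=0$, is odd, and
\[
z\cdot\cN_1(z)=\tfrac12\bigl(z\cdot\cN(z)+(-z)\cdot\cN(-z)\bigr)>0
\qquad(z\ne0).
\]
By compactness of the sphere, $\cN_1$ is admissible for large $\Lambda$.
Theorem~\ref{thm:main} applies with $N=1$ and $\bg_1=\Delta\bu-\bh$.

Conversely, suppose that all solutions lie in $W^{2,\infty}_{\mathrm{loc}}$.
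Let $B\in\R^{m\times2}$ have rank two and let $S$ be invertible.
Lemma~\ref{lem:jet} gives a solution with $\bu(0)=0$ and $D\bu(0)=BS$. For
$y\ne0$, we have $\cN(\bu(ry))\to\cN(BSy)$ as $r\to0$. By dominated convergence
and \eqref{eq:Green}, $\cM(\cN\circ B\circ S)=0$. Apply
Lemma~\ref{lem:rigidity} to each component of $\cN\circ B$. By continuity,
$\cN(z)+\cN(-z)$ is constant on the nonzero vectors in the range of $B$. Any
two vectors lie in a common plane, so the function is constant on
$\R^m\setminus\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
\emph{Step 1. Necessity.}
Fix $c\in\R^m$, and let $F_c$ be the support function of $\cK_c$. Fix
$B\in\R^{m\times2}$ and put $\phi=\nabla(F_c\circ B)$, which is defined a.e.,
bounded, and homogeneous of degree zero. For invertible $S$, take a solution
with $\bu(0)=c$ and $D\bu(0)=BS$. Choose a representative $\bg$ of $\Delta\bu$
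with $\bg(x)\in\partial F(\bu(x))$ at every point.

Let $y\in B_1$, and write $\bu(ry)=c+rz_r$, so that $z_r\to BSy$ as $r\to0$.
Then $\bg(ry)\in\cK$ and
\begin{equation}\label{eq:maximal}
(\bg(ry)-\zeta)\cdot(c+rz_r)\ge0\qquad\text{for all }\zeta\in\cK.
\end{equation}
Any accumulation point $\zeta_0$ of $\bg(ry)$ therefore lies in $\cK_c$. If
$\zeta\in\cK_c$, then $(\bg(ry)-\zeta)\cdot c\le0$, and \eqref{eq:maximal}
gives $(\bg(ry)-\zeta)\cdot z_r\ge0$. In the limit,
$\zeta_0\in\partial F_c(BSy)$, and hence
$B^T\zeta_0\in\partial(F_c\circ B)(Sy)$. For a.e. $y$ the last set is
$\{\phi(Sy)\}$. Thus $B^T\bg(ry)\to\phi(Sy)$ a.e., and \eqref{eq:Green} implies
$\cM(\phi\circ S)=0$.

By Lemma~\ref{lem:rigidity}, the gradient $\phi(y)+\phi(-y)$ of the Lipschitz
function $F_c(By)-F_c(-By)$ is constant. So $F_c(z)-F_c(-z)$ is linear on every
plane through the origin, and hence equals $2\zeta_c\cdot z$ for some
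$\zeta_c\in\R^m$. The support function of $\cK_c-\zeta_c$ is then even, which
means that $\cK_c$ is centrally symmetric.

\emph{Step 2. Sufficiency.}
A translation of $\cK$ adds a constant vector to $\partial F$, and this vector
can be placed in $\bh$. We may thus assume that $\cK=-\cK$, so that $F$ is a
norm and $\bg=\Delta\bu-\bh\in\partial F(\bu)$. Case (i) is (S2). Case (ii) is
(S1) with $N=1$ and $\cN_1=\nabla F$, since $z\cdot\nabla F(z)=F(z)$.

In case (iii), we use the classical theorem that a polytope is a zonotope if
and only if all its two-dimensional faces are centrally symmetric; in that
case all its faces are zonotopes \cite[Section~3.5]{Sch14}. Hence
$F(z)=\sum_{k=1}^N|\xi_k\cdot z|$ with $\xi_k\ne0$. Put $E_k=\R\xi_k$ and
$\cN_k(z)=\sgn(\xi_k\cdot z)\xi_k$, which is admissible on $E_k$ for suitable
$\Lambda$ and $\sigma$. Fix $J$, and consider the set on which
$\{k:\xi_k\cdot\bu=0\}=J$. There, define $\bg_k=\cN_k(\pi_k\bu)$ for
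$k\notin J$. By the sum rule for subdifferentials, the bounded function
$\bg-\sum_{k\notin J}\bg_k$ takes values in $E_J$. A fixed linear right inverse
of the summation map $\prod_{k\in J}E_k\to E_J$ splits it into bounded
measurable functions $\bg_k$, $k\in J$. Thus (S1) holds after enlarging
$\Lambda$. In all three cases Theorem~\ref{thm:main} gives the estimate.

Finally, the faces other than $\cK$ are points or segments in case (i), and
points in case (ii). They are automatically centrally symmetric, which proves
the last assertion.
\end{proof}

We finish with the example announced in the introduction.

\begin{proposition}\label{prop:example}
The norm
\[
F(z)=\sum_{j=1}^\infty j^{-2}\|z\|_{\ell^{2^j}},\qquad z\in\R^3,
\]
belongs to $C^1(\R^3\setminus\{0\})$, so all faces of the corresponding body
are centrally symmetric. Nevertheless, \eqref{eq:inclusion} has a solution in
$B_1\subset\R^2$ which is not in $W^{2,\infty}_{\mathrm{loc}}$.
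\end{proposition}

\begin{proof}
Write $F_j=\|\cdot\|_{\ell^{2^j}}$. From
$\partial_kF_j(z)=(z_k/F_j(z))^{2^j-1}$ we get
\begin{equation}\label{eq:Fj}
|\nabla F_j|\le C,\qquad |D^2F_j(z)|\le C2^j/|z|,
\end{equation}
where from now on $C$ denotes constants independent of $j$ and $r$. The series
for $\nabla F$ converges uniformly, so $F$ is $C^1$ outside the origin.

Let $c=(1,1,1)$, and let $B$ have the rows $(1,0)$ and $(-1/2,\pm\sqrt3/2)$.
Take the solution $\bu$ given by Lemma~\ref{lem:jet}. Choose $r_1\in(0,1)$ with
$|\bu-c|\le1/2$ in $B_{r_1}$, and for $r\le r_1$ put
\[
\Psi_j(r)=\operatorname{Re}\cM\bigl(\partial_1F_j(\bu(r\,\cdot))\bigr).
\]
Since $\cM$ annihilates constants and $\bu$ is Lipschitz, \eqref{eq:Fj} gives
\begin{equation}\label{eq:Psi-small}
|\Psi_j(r)|\le C2^jr.
\end{equation}

Now let $r\to0$ and $2^jr\to\infty$ simultaneously. If $(By)_k<(By)_l$, then
$u_k(ry)/u_l(ry)\le1-\varepsilon r$ for some $\varepsilon=\varepsilon(y)>0$ and
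all small $r$. The $2^j$th power of this ratio tends to zero. Hence, for a.e.
$y$, the quantity $\partial_1F_j(\bu(ry))$ tends to $1$ if the first entry of
$By$ is the largest, and to $0$ otherwise. The first entry is the largest in
the sector $|\vartheta|<\pi/3$, so
\[
\Psi_j(r)\longrightarrow\frac14\int_{-\pi/3}^{\pi/3}\cos2\vartheta\,d\vartheta
=\frac{\sqrt3}8.
\]
After decreasing $r_1$, we can therefore find $\Theta\ge1$ such that
$\Psi_j(r)\ge1/8$ whenever $\Theta2^{-j}\le r\le r_1$. Together with
\eqref{eq:Psi-small}, this shows that the negative and positive parts of
$\Psi_j$ satisfy
\[
\int_0^{r_1}\Psi_j^-(r)\frac{dr}r\le C\Theta,
\qquad
\int_0^{r_1}\Psi_j^+(r)\frac{dr}r\ge\frac18\log\frac{2^jr_1}\Theta.
\]
By \eqref{eq:Green}, the first component of $\cI$ obeys
\[
\operatorname{Re}\bigl(\cI_1(r_1)-\cI_1(r)\bigr)
=\sum_{j=1}^\infty j^{-2}\int_r^{r_1}\Psi_j(\varrho)\frac{d\varrho}\varrho.
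\]
As $r\to0$, the negative parts contribute a bounded amount. The contribution of
the positive parts tends to infinity by monotone convergence, because
$\sum_jj^{-1}=\infty$. Thus $\cI$ is unbounded, and $\bu$ is not of class
$W^{2,\infty}$ in any neighborhood of the origin.
\end{proof}

\end{document}
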